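\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\title[Generic collapse of homogeneous scalar fields]
{Generic collapse of homogeneous scalar fields with general potentials: a proof by phase plane area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Giamb\`o, Giannoni and Magli states that, for a wide class of potentials, almost every collapsing, spatially flat, homogeneous scalar field becomes singular in finite time, and that the associated star model forms a black hole. We give a short proof, based on Liouville's formula and the Borel--Cantelli lemma. It shows that the singularity and the trapped region form generically for every $C^2$ potential bounded from below. The divergence of the field and of its velocity follows from one further bound on the size of the potential.
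\end{abstract}

\maketitle

\section{Introduction}

A homogeneous scalar field is one of the simplest matter sources for which the outcome of gravitational collapse depends on the initial data. Some solutions contract forever, and others end in naked singularities \cite{hsf,GJ}. Cosmic censorship suggests that such solutions are rare. After time reversal the same question arises in cosmology, where one asks whether a typical universe begins with a big bang.

Consider first the cosmological side. For nonnegative potentials with a regular behavior at infinity, Foster \cite{Foster} compactified the phase space and used center manifolds to show that almost all solutions approach those of the massless field. Kinetic dominance at early times is also studied in \cite{HBLH}. More recently, Ringstr\"om \cite{Rin} has given a detailed description of the singularity, which includes a count of the exceptional solutions under suitable conditions on the potential.

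On the side of collapse, Giamb\`o, Giannoni and Magli \cite{GGM,GGM2} allowed the potential to take negative values. They proved that almost all data lead to a singularity in finite time, and to a black hole. Their proof shows that the field is unbounded and eventually monotone, isolates the exceptional behavior at infinity by a uniqueness theorem for a singular ODE, and treats low energies by a separate study of the critical points of the potential. Corona and Giamb\`o \cite{CG} have revisited the problem by means of a compactification, LaSalle's principle and linearization at the equilibria, assuming that $V'/V$ has limits at infinity.

The aim of this paper is to prove the theorem of \cite{GGM} without locating the exceptional solutions at all. When the scale factor $a$ serves as a clock, areas in the $(\phi,\dot\phi)$ plane grow exactly like $a^{-3}$, whereas $\phi$ grows at most like $|\log a|$. There is therefore room for only a null set of solutions to keep $\dot\phi$ much smaller than $a^{-3}$. For all other solutions, the conclusions follow by integration.

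Both ingredients have a history. The area law expresses the conservation of the canonical measure of Gibbons, Hawking and Stewart \cite{GHS}, and its role in inflationary attractors is discussed in \cite{CS,RC}. The idea of discarding orbits because they must pass through sets of small invariant measure is familiar in celestial mechanics, from the work of Saari \cite{Saari} and of Fleischer and Knauf \cite{FK}. Our contribution is to combine the two into a lower bound for the energy density (Lemma \ref{lem:growth}), which we have not seen elsewhere.

\section{Collapsing models and admissible potentials}

We keep the normalization of \cite{GGM}. The metric is
\[
g=-\dd t^2+a(t)^2\,(\dd r^2+r^2\dd\omega^2),
\]
where $\dd\omega^2$ is the metric of the unit sphere. A field $\phi(t)$ with potential $V$ has energy density $\epsilon=\dot\phi^2+2V(\phi)$. During collapse the Einstein equations reduce to
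\begin{equation}\label{eq:efe}
\frac{\dot a}{a}=-\sqrt{\frac\epsilon3},\qquad
\ddot\phi+V'(\phi)=\sqrt{3\epsilon}\,\dot\phi .
\end{equation}
The value $a_0=a(0)>0$ only fixes a scale. The initial data are thus the points $(\phi_0,\dot\phi_0)\in\R^2$ that satisfy the weak energy condition $\epsilon\ge0$, and ``almost every'' refers to Lebesgue measure $\mu$ on $\R^2$.

We use two conditions on the potential:
\begin{itemize}
\item[(A)] $V\in C^2(\R)$, and $2V\ge-m^2$ for some constant $m\ge0$;
\item[(B)] $|V(\phi)|\le K e^{2\sqrt3\,\lambda|\phi|}$ for some constants $K>0$ and $0\le\lambda<1$.
\end{itemize}

\begin{rem}\label{rem:class}
The theorem of \cite{GGM} concerns a class $\mathfrak C$ of potentials that satisfy (A), are positive for large $|\phi|$, and obey
\[
\limsup_{|\phi|\to\infty}|u(\phi)|<1,\qquad u=\frac{V'}{2\sqrt3\,V}.
\]
Since $(\log V)'=2\sqrt3\,u$, one integration gives (B). Hence \emph{every potential in $\mathfrak C$ satisfies} (A) \emph{and} (B). The other requirements in the definition of $\mathfrak C$ concern the critical points of $V$, the sign of $V'$ and the limit of $u'$. We shall not need them.
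\end{rem}

Write
\[
v=\dot\phi,\qquad h(\phi,v)=\sqrt{v^2+2V(\phi)},\qquad
\Omega=\{(\phi,v):v^2+2V(\phi)>0\},
\]
so that $h=\sqrt\epsilon$ is a $C^2$ function on the open set $\Omega$. The set $\{\epsilon=0\}$ meets each line $\phi=\mathrm{const}$ in at most two points, so it is null. It therefore suffices to consider data in $\Omega$.

\section{Qualitative analysis of the collapse}\label{sec:main}

Throughout this section we assume (A). As in \cite{Foster}, we measure time by the logarithm of the volume, setting $\tau=3\log(a_0/a)$. Then $\dot\tau=\sqrt3\,h$. Since $\partial_vh=v/h$ and $\partial_\phi h=V'/h$, the second equation in \eqref{eq:efe} becomes
\begin{equation}\label{eq:flow}
\frac{\dd\phi}{\dd\tau}=\frac1{\sqrt3}\,\partial_vh,\qquad
\frac{\dd v}{\dd\tau}=-\frac1{\sqrt3}\,\partial_\phi h+v .
\end{equation}
This is an autonomous $C^1$ system on $\Omega$. Conversely, a solution of \eqref{eq:flow} yields the solution of \eqref{eq:efe} with the same data through
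\begin{equation}\label{eq:back}
a=a_0e^{-\tau/3},\qquad t=\frac1{\sqrt3}\int_0^\tau\frac{\dd\sigma}{h(\sigma)},
\end{equation}
where $h(\sigma)$ stands for $h(\phi(\sigma),v(\sigma))$.

\begin{lem}\label{lem:flow}
Every solution of \eqref{eq:flow} starting in $\Omega$ exists for all $\tau\ge0$. Along it $h$ is nondecreasing and, with $L=1+m/h(0)$,
\begin{equation}\label{eq:apriori}
|v|\le h+m\le Lh,\qquad |\phi(\tau)|\le|\phi_0|+L\tau .
\end{equation}
The time-$\tau$ map $\Phi_\tau:\Omega\to\Omega$ multiplies areas by $e^\tau$.
\end{lem}

\begin{proof}
By \eqref{eq:flow}, $\dd h/\dd\tau=v\,\partial_vh=v^2/h\ge0$. Together with $v^2=h^2-2V\le(h+m)^2$, this gives the bound on $v$. It follows that $|\dd\phi/\dd\tau|\le L$ and $\dd h/\dd\tau\le L^2h$. So on bounded intervals of $\tau$ the quantities $\phi$, $h$, $v$ are bounded, while $h\ge h(0)$. The solution thus stays in a compact subset of $\Omega$ on such intervals, and exists for all $\tau\ge0$.

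The mixed derivatives of $h$ cancel in the divergence of the vector field \eqref{eq:flow}, which is therefore equal to $1$. By Liouville's formula, the injective $C^1$ map $\Phi_\tau$ has Jacobian $e^\tau$.
\end{proof}

The next lemma is the only step in which data in $\Omega$ are discarded.

\begin{lem}\label{lem:growth}
For almost every datum in $\Omega$ there is $c>0$ such that
\begin{equation}\label{eq:growth}
h(\tau)\ge c\,e^\tau\tau^{-4}\qquad\text{for all large }\tau .
\end{equation}
\end{lem}

\begin{proof}
For each integer $n\ge1$ consider the rectangle
\[
Q_n=\{(\phi,v):|\phi|\le n^2,\ |v|\le e^nn^{-4}\}.
\]
Its area is $4e^n/n^2$, so Lemma \ref{lem:flow} gives $\mu(\Phi_n^{-1}(Q_n))\le4/n^2$. These bounds are summable. By the Borel--Cantelli lemma, almost every solution satisfies $(\phi(n),v(n))\notin Q_n$ for all large $n$.

By \eqref{eq:apriori}, $|\phi(n)|\le n^2$ for all large $n$. Such a solution must then have $Lh(n)\ge|v(n)|>e^nn^{-4}$. Since $h$ is nondecreasing, for $n\le\tau<n+1$ we obtain $Lh(\tau)\ge e^{\tau-1}\tau^{-4}$.
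\end{proof}

We can now prove the main result.

\begin{teo}\label{thm:main}
Let $V$ satisfy {\rm(A)}. For almost every initial datum satisfying the weak energy condition, the following hold.
\begin{itemize}
\item[(i)] The solution of \eqref{eq:efe} has a bounded maximal interval of existence $[0,t_s)$, and
\[
\epsilon\to+\infty,\qquad a\to0,\qquad\dot a\to-\infty\qquad\text{as }t\to t_s^- .
\]
\item[(ii)] If $V$ also satisfies {\rm(B)}, then $V(\phi)/\dot\phi^2\to0$ as $t\to t_s^-$, and $\phi$ and $\dot\phi$ both tend to $+\infty$ or both tend to $-\infty$.
\end{itemize}
In particular, both statements hold for every $V\in\mathfrak C$.
\end{teo}

\begin{proof}
Take a solution that satisfies \eqref{eq:growth}.

(i) By \eqref{eq:growth}, $1/h$ is integrable on $[0,\infty)$. Hence, by \eqref{eq:back}, $t$ increases to a finite limit $t_s$ as $\tau\to\infty$. In this limit $a=a_0e^{-\tau/3}\to0$ and $\epsilon=h^2\to+\infty$, so the solution cannot be continued. Moreover,
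\[
-\dot a=\frac{ah}{\sqrt3}\ge\frac{a_0c}{\sqrt3}\,e^{2\tau/3}\tau^{-4}\to+\infty .
\]

(ii) By \eqref{eq:apriori}, $|\dot\phi|\le h+m=\dot\tau/\sqrt3+m$. Integrating in $t$, we get
\[
|\phi|\le|\phi_0|+\frac{\tau}{\sqrt3}+mt_s .
\]
Condition (B) now gives $V(\phi)=O(e^{2\lambda\tau})$, and \eqref{eq:growth} yields
\begin{equation}\label{eq:kin}
1-\frac{v^2}{h^2}=\frac{2V(\phi)}{h^2}=O\bigl(\tau^8e^{-2(1-\lambda)\tau}\bigr)\to0 .
\end{equation}
Thus $V(\phi)/v^2\to0$, and the continuous function $v/h$ tends either to $1$ or to $-1$. Since $h\to+\infty$ and $\dd\phi/\dd\tau=v/(\sqrt3\,h)$, both $v$ and $\phi$ diverge with the sign of that limit.

The last assertion follows from Remark \ref{rem:class}.
\end{proof}

\begin{rem}
In \cite{GGM} the limit of $\dot\phi$ is written as $+\infty$, under the convention that $\phi$ diverges in the positive direction. For an even potential, the symmetry $\phi\mapsto-\phi$ shows that both signs occur.
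\end{rem}

\begin{rem}
In case (ii) one also recovers the rates of the massless field, as in \cite{Foster}. Indeed, the derivative of $\tau-\log h$ with respect to $\tau$ is the integrable quantity \eqref{eq:kin}, so $he^{-\tau}$ has a finite positive limit. Then \eqref{eq:back} gives $\epsilon\sim\frac13(t_s-t)^{-2}$ and $a\sim\mathrm{const}\cdot(t_s-t)^{1/3}$.
\end{rem}

\subsection{Examples}

\begin{ex}
Both parts of the theorem apply to all polynomials bounded from below and to all bounded $C^2$ potentials. They also apply to $V=\phi^2(2+\sin\phi^2)$, which lies outside $\mathfrak C$ because $u$ is unbounded at infinity.
\end{ex}

\begin{ex}
The exceptional set can be nonempty. If $V'(\phi_0)=0$ and $V(\phi_0)>0$, the datum $(\phi_0,0)$ gives a contracting de Sitter solution, which is regular for all $t\ge0$.
\end{ex}

\begin{ex}
Let $V=\cosh(2\sqrt3\,\lambda\phi)$ with $\lambda>1$, a case in which the field oscillates indefinitely \cite[Example 3.4]{CG}. Part (i) still applies, but the conclusion of (ii) fails for every solution. Indeed, $V>0$ implies $\dd h/\dd\tau\le h$, so
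\[
e^{2\sqrt3\,\lambda|\phi|}\le2V\le h^2\le h(0)^2e^{2\tau}.
\]
Hence $\limsup|\phi|/\tau\le1/(\sqrt3\,\lambda)$, whereas $V/\dot\phi^2\to0$ would force $|\phi|/\tau\to1/\sqrt3$. Some growth condition such as (B) is therefore necessary in (ii).
\end{ex}

\section{Collapsing star models}

The star models of \cite{GGM} consist of the region $r\le r_b$ of a collapsing solution, joined to a generalized Vaidya exterior
\[
-\Bigl(1-\frac{2M(U,Y)}Y\Bigr)\dd U^2-2\,\dd Y\dd U+Y^2\dd\omega^2 .
\]
The junction conditions require the area radius and the Misner--Sharp mass to be continuous at $r=r_b$, and $\partial M/\partial U$ to vanish there \cite[Proposition 4.1 and Remark 4.2]{hsf}. In the interior, the area radius is $R=ra$ and the mass is $M=\frac12r^3a\dot a^2$. A sphere is trapped when
\[
\frac{2M}R=r^2\dot a^2>1 .
\]
We use the criterion of \cite{GGM} and \cite[Proposition 3.5]{hsf}: the endstate is a \emph{black hole} when each shell $r\in(0,r_b]$ is trapped strictly before it becomes singular.

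\begin{teo}\label{thm:bh}
Let $V$ satisfy {\rm(A)}. For almost every initial datum satisfying the weak energy condition, and for every $r_b>0$, the star collapses to a black hole. More precisely, each shell $r\in(0,r_b]$ is trapped throughout an interval $(t_r,t_s)$ with $t_r<t_s$.
\end{teo}

\begin{proof}
By Theorem \ref{thm:main}(i), $t_s$ is finite and $r^2\dot a^2\to+\infty$ as $t\to t_s^-$, for every $r>0$. By the junction conditions, the exterior ratio $2M/Y$ at the boundary equals $r_b^2\dot a^2$, so it diverges as well.
\end{proof}

\section{Discussion and conclusions}

Theorems \ref{thm:main} and \ref{thm:bh} contain the singularity theorem and the black hole theorem of \cite{GGM}. Apart from basic ODE theory, their proofs use only Liouville's formula and the Borel--Cantelli lemma. The potential enters the proof of singularity and horizon formation only through its regularity and its lower bound. In particular, the naked singularities of \cite{hsf,GJ}, for which $\dot a$ stays bounded, can arise only from a null set of data for any fixed potential satisfying (A).

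The argument makes no use of the topology of the plane. For $d$ fields, with $\epsilon=|\dot\phi|^2+2V(\phi)$, the divergence of \eqref{eq:flow} is $d$. Taking for $Q_n$ the product of two balls with the same radii as before gives $\mu(\Phi_n^{-1}(Q_n))=O(n^{-2d})$. Part (i) of Theorem \ref{thm:main}, estimate \eqref{eq:kin} under (B), and Theorem \ref{thm:bh} then follow in the same way.

The method shows that the exceptional set is null, but does not describe it. For the structure of the exceptional solutions, under stronger hypotheses on the potential, one still needs the finer analyses of \cite{Foster,GGM,Rin}.

\appendix

\section{Solutions starting from zero energy}

Data with $\epsilon=0$ form a null set, so the results above do not depend on this appendix. They are of interest because they describe the turning point of a recollapsing universe. We show that the conclusions of Theorem \ref{thm:main} also hold for almost every point, with respect to arc length, of the curve $\Gamma=\{\epsilon=0,\ v\ne0\}$.

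Regard $h=-\sqrt3\,\dot a/a$ as an independent unknown. The Einstein equations then take the form of the $C^1$ system
\[
\dot\phi=v,\qquad\dot v=-V'(\phi)+\sqrt3\,hv,\qquad\dot h=\sqrt3\,v^2
\]
on the invariant set $S=\{h^2=v^2+2V(\phi)\}$. Near $\Gamma$ the set $S$ is a $C^2$ surface, and the flow crosses $\Gamma$ transversally because $\dot h>0$ there. So each point of $\Gamma$ lies in an open arc $J$ such that, for small $\delta>0$, the flow maps $J\times(0,\delta)$ diffeomorphically onto an open subset of $S\cap\{h>0\}$. The latter set is identified with $\Omega$ by the coordinates $(\phi,v)$.

If the conclusions fail for $p\in J$, they fail for the image of every point of $\{p\}\times(0,\delta)$. The exceptional set in $\Omega$ is null, so by Fubini's theorem these points $p$ form a set of zero length. Countably many such arcs cover $\Gamma$.

\end{document}
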